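\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\git}{/\!/}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
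\DeclareMathOperator{\coker}{coker}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[Pencils of quadrics and orthogonalization]{Moduli of sheaves, pencils of quadrics, and orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chung and Moon related the moduli space of semistable sheaves on $\PP^3$ with Hilbert polynomial $m^2+3m+2$ to two other spaces: 1) its blow up at two points is a moduli space of one-dimensional sheaves on a smooth quadric surface, and 2) its partial desingularization is the space of stable conics in $Gr(2,4)$. We give short, self-contained proofs of both theorems. The first isomorphism is restriction of a sheaf to the base curve of a pencil of quadrics. The second comes from Gram--Schmidt orthogonalization and one explicit family of conics.
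\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a four-dimensional complex vector space $V$ with coordinates $x,y,z,w$. Put $f_0=xy-zw$, and let $Q$ be the quadric surface $f_0=0$ in $\PP^3=\PP(V)$. We write $Gr(2,4)$ for the Grassmannian of lines in $\PP^3$. This paper concerns three moduli spaces.

\begin{itemize}
\item $\bM_2$ parametrizes semistable sheaves on $Q$ with first Chern class $(2,2)$ and Hilbert polynomial $4m+2$.
\item $\bR$ parametrizes semistable sheaves on $\PP^3$ with Hilbert polynomial $m^2+3m+2$.
\item $\bK$ parametrizes stable maps of genus zero and degree two to $Gr(2,4)$.
\end{itemize}

A general point of each space amounts to a smooth quadric surface with a choice of ruling. The ruling is a conic in $Gr(2,4)$. It also defines a line bundle on the quadric, and hence a line bundle of degree two on the curve where the quadric meets $Q$.

\subsection{Main results}

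Chung and Moon determined the resulting birational maps in \cite[Theorems 1.1 and 1.2]{CM16}. We give new proofs of their two theorems.

\begin{theo}[Theorem \ref{thm:main1}]\label{thm:intro1}
The Fourier--Mukai transforms $\Psi_1:D^b(Q)\to D^b((\PP^3)^*)$ and $\Psi_2:D^b((\PP^3)^*)\to D^b(\PP^3)$ of Definition \ref{def:FM} induce a birational morphism
\[
	\Psi=\Psi_2\circ\Psi_1:\bM_2\longrightarrow\bR.
\]
It is the blow up of $\bR$ at the two smooth points $[\cO_Q(1,0)]$ and $[\cO_Q(0,1)]$.
\end{theo}

We start from the blow up, whose points have a simple meaning. The space $\bR$ is a double cover of the space $\PP^9$ of quadrics, and a line in $\PP^9$ through $[Q]$ is the pencil of quadrics containing a quartic curve $C\subset Q$. So a point of the blow up is a pair $(E,C)$, where $E\in\bR$ and $C$ lies on the quadric supporting $E$. We show that
\[
	(E,C)\longmapsto E|_C
\]
is an isomorphism onto $\bM_2$. Its inverse reads off $C$ from the support of a sheaf, and $E$ from the linear relations between its two sections. Both rules apply without change on the exceptional divisors and at strictly semistable points.

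Le Potier \cite{LP93b} presented $\bR$ as the GIT quotient of $\PP(V^*\otimes\gl_2)$ by $\PGL_2\times\PGL_2$. The second theorem refers to this presentation.

\begin{theo}[Corollary \ref{cor:centers} and Theorem \ref{thm:main2}]\label{thm:intro2}
Kirwan's partial desingularization of $\bR$ is isomorphic to $\bK$. The resulting birational morphism $\overline{\pi}:\bK\to\bR$ is obtained by blowing up first $\Sing(\Sing\bR)$ and then the strict transform of $\Sing\bR$.
\end{theo}

Here we regard a point of $\PP(V^*\otimes\gl_2)$ as four vectors in the quadratic space $(\gl_2,\det)$. Each of Kirwan's blow ups then becomes one step of the Gram--Schmidt process. In the coordinates which this process produces, the family of stable maps is given by the single formula \eqref{eq:family}.

\subsection{Earlier proofs}

The proof of Theorem \ref{thm:intro1} in \cite{CM16} sorts the sheaves in $\bM_2$ into three resolution types by wall-crossing for stable pairs, and computes the transforms type by type. The closest later work is Maican's more elementary construction of the contraction \cite{Mai17}. It also rests on the three types, which Maican shows can be obtained by correcting an argument of Ballico and Huh \cite{BH14}. He treats the open stratum with a Beilinson-type spectral sequence, presents $\bM_2$ as a quotient of a space of $4\times4$ matrices by a nonreductive group, and extends the map across each of the two divisors. Both proofs first contract the divisors and then identify the contraction with a blow up.

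Our proof uses none of these steps. It rests on two slope comparisons, Lemma \ref{lem:restriction} and Proposition \ref{prop:extension}, which give mutually inverse morphisms between $\bM_2$ and the blow up. The three resolution types follow from it (Remark \ref{rem:types}). The earlier proofs quote Le Potier's description of $\bR$; we include a proof of that as well.

Theorem \ref{thm:intro2} is proved in \cite{CM16} by stratifying the semistable locus, computing normal cones, modifying a family of rational maps twice, stabilizing it, and comparing Picard numbers. It is extended to all Grassmannians of lines in \cite{CM17}. We replace these steps by a computation in one affine chart.

\subsection{Sources of the ideas}

The correspondence between line bundles of degree two on a smooth elliptic quartic and rulings of the quadrics through it is classical, and it is used in \cite[Section 4]{CM16}. Away from the exceptional divisors, our restriction map is the isomorphism that appears in \cite{Mai17}. Encoding a sheaf by a multiplication map between spaces of sections is the method of \cite{ACK07}. The results of Section \ref{sec:R} are due to Le Potier \cite[Section 3]{LP93b}; see also \cite[Lemma 5.2]{CM16}, and \cite{Mai17} for the equation of the double cover. Our proof of Lemma \ref{lem:LP} uses the spectral correspondence, as in \cite{Sim94}.

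The charts of Section \ref{sec:RandK} are adapted from the standard charts on the spaces of complete quadrics and complete collineations \cite{DP83}. Such spaces are related to each other by GIT in \cite{Kan99}. Links between complete forms and stable conics in other targets appear in \cite{Kie07, CoM20, CCM21}, and Kiem \cite{Kie07} identified the space of stable conics in a projective space with a partial desingularization.

\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the general results that we quote. Sections \ref{sec:R} and \ref{sec:M2} describe the sheaves in $\bR$ and in $\bM_2$. Theorem \ref{thm:intro1} is proved in Section \ref{sec:M2andR}. Theorem \ref{thm:intro2} is proved in Section \ref{sec:RandK}, which does not depend on Sections \ref{sec:M2} and \ref{sec:M2andR}.

\subsection{Notation and conventions}

Schemes are of finite type over $\CC$, sheaves are coherent, and $2F$ means $F\oplus F$. Sheaves on $Q$ are also viewed as sheaves on $\PP^3$, so $F(1)=F\otimes\cO_Q(1,1)$. Centers of blow ups carry the reduced structure.

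We put $\PP^9=\PP(\Sym^2V^*)$ and $\PP^8=|\cO_Q(2,2)|$. For $C\in\PP^8$, let $\Lambda_C$ be the two-dimensional space of quadratic forms vanishing on $C$. It contains the irreducible form $f_0$, so the two members of any basis are coprime. The curve $C$ is their complete intersection. In particular $\omega_C\cong\cO_C$ and $H^0(\cO_C(-1))=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moduli spaces of semistable sheaves}\label{ssec:sheaves}

A one-dimensional sheaf with Hilbert polynomial $dm+\chi$ has \emph{slope} $\chi/d$. A pure one is semistable if no nonzero subsheaf has larger slope. Equivalently, no pure one-dimensional quotient has smaller slope \cite[Proposition 1.2.6]{HL10}.

The moduli space of semistable sheaves corepresents the functor of flat families (\cite{Sim94}, \cite[Theorem 4.3.4]{HL10}). Thus a morphism from it to a scheme $Y$ is the same as a rule, compatible with isomorphisms and base change, which assigns a morphism $S\to Y$ to each flat family over $S$.

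We use two standard facts about families. First, consider a homomorphism of sheaves on $\PP^3\times S$ whose target is flat over $S$. If it is injective on every fiber, then it is injective and its cokernel is flat. If it is bijective on every fiber, then it is an isomorphism.

Second, let $\cF$ be a flat family over $S$ of sheaves in $\bM_2$. By purity it has a locally free resolution of length one on $Q\times S$. The determinant of the resolution generates the zeroth Fitting ideal of $\cF$, which annihilates $\cF$. This ideal defines a relative divisor of type $(2,2)$, the \emph{Fitting support}, and hence a morphism $S\to\PP^8$ compatible with base change (compare \cite[Section 2]{LP93a}).

\subsection{Quotients}\label{ssec:quotients}

A good quotient by a reductive group is a categorical quotient, and it remains one after any base change \cite[Theorem 1.1]{MFK94}.

Suppose that a group $\Gamma$ acts on a variety $Y$, and that $Y\to\Gamma/\Gamma'$ is an equivariant morphism with fiber $Y'$ over the base point. Then $Y=\Gamma\times_{\Gamma'}Y'$, so stabilizers and invariant functions can be computed from the action of $\Gamma'$ on $Y'$. We apply this to the transitive action of $\SO_k$ on the nonisotropic lines in $\CC^k$.

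Let $\SO_k$ act on $k\times k$ matrices $A$ by left multiplication. The ring of invariants is generated by $\det A$ and the entries of the symmetric matrix $A^\top A$, with the single relation $(\det A)^2=\det(A^\top A)$ \cite[Chapter II]{Wey46}.

\subsection{Partial desingularization}\label{ssec:Kirwan}

Let a connected reductive group $G$ act linearly on a smooth projective variety $\bX$ with a stable point. Kirwan's procedure \cite{Kir85} starts from $\bX^0=\bX^{ss}$. If some stabilizer on $\bX^j$ is infinite, let $\bY^j\subset\bX^j$ be the smooth closed locus where the stabilizer has the largest dimension. Then $\bX^{j+1}$ is the semistable part of the blow up of $\bX^j$ along $\bY^j$. Its complement in the blow up is the strict transform of
\begin{equation}\label{eq:saturation}
	\{p\in\bX^j \mid \overline{G\cdot p}\cap\bY^j\neq\emptyset\}
\end{equation}
(\cite{Kir85, Rei89}; see \cite{ER21} for this formulation). Every $\bX^j$ has a projective good quotient $\bX^j\git G$. The procedure stops when all stabilizers are finite, and the last quotient is the \emph{partial desingularization} of $\bX\git G$.

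\subsection{The moduli space of stable maps}

Besides its coarse moduli property, we need only that $\bK$ is an irreducible normal projective variety of dimension $9$ (\cite[Theorem 2]{FP97}, \cite[Corollary 1]{KP01}).

\section{Geometry of $\bR$}\label{sec:R}

This section reproves the known facts about $\bR$ that we need.

\subsection{Matrices of linear forms}

Let $\bW\subset V^*\otimes\gl_2$ be the set of $2\times2$ matrices $M$ of linear forms with $\det M\neq0$. The group $\GL_2\times\GL_2$ acts by row and column operations. Each $M\in\bW$ defines a sheaf $E_M$, annihilated by $\det M$, through the exact sequence
\begin{equation}\label{eq:EM}
	0\to2\cO_{\PP^3}(-1)\xrightarrow{M}2\cO_{\PP^3}\to E_M\to0.
\end{equation}

\begin{lemm}\label{lem:zero}
If $M\in V^*\otimes\gl_2$ and $\det M=0$, then row and column operations produce a zero row or a zero column.
\end{lemm}

\begin{proof}
The projectivized image of $M:V\to\gl_2$ is a linear subspace of the smooth quadric $\det=0$, so it lies in a line of one of the two rulings. The matrices on such a line have a common kernel or a common image.
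\end{proof}

\begin{lemm}\label{lem:LP}
The semistable sheaves on $\PP^3$ with Hilbert polynomial $m^2+3m+2$ are exactly the sheaves $E_M$ with $M\in\bW$.
\end{lemm}

\begin{proof}
Let $E$ be a two-dimensional sheaf. Choose coordinates so that $v=(1:0:0:0)$ is not in its support, and let $T$ be its direct image under the projection from $v$ to $\PP^2$. Multiplication by $x$ gives a map $\varphi:T\to T(1)$, and the pair $(T,\varphi)$ determines $E$. Subsheaves of $E$ correspond to $\varphi$-invariant subsheaves of $T$, with the same Hilbert polynomials. The pairs with $T=2\cO_{\PP^2}$ correspond to the sheaves $E_{xI-\varphi}$. Every $M\in\bW$ can be brought to the form $xI-\varphi$, and $2\cO_{\PP^2}$ is semistable. Hence $E_M$ is semistable.

Conversely, let $E$ be semistable with the given polynomial. Then $T$ is torsion-free and has the Hilbert polynomial of $2\cO_{\PP^2}$. Suppose that $T'\subset T$ is saturated of rank one and degree $d>0$. The map $T'\to(T/T')(1)$ induced by $\varphi$ vanishes because $d>1-d$. So $T'$ is invariant and destabilizes $E$, a contradiction.

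Thus every rank one subsheaf of $T$ has degree at most $0$, and so has $h^0\le1$. It also follows that $H^2(T)=\Hom(T,\cO(-3))^*=0$, whence $h^0(T)\ge\chi(T)=2$. Two independent sections therefore give an injection $2\cO_{\PP^2}\to T$. It is an isomorphism because the Hilbert polynomials agree.
\end{proof}

\begin{defi}\label{def:admissible}
A sheaf $T$ on $\PP^3$ is \emph{admissible} if $T$ and $T(1)$ have no higher cohomology, $h^0(T)=2$, $h^0(T(1))=6$, and the multiplication map
\[
	\mu_T:H^0(T)\otimes V^*\to H^0(T(1))
\]
is surjective. Then $\ker\mu_T$ has dimension two. After a choice of bases, the map $\ker\mu_T\otimes\cO(-1)\to H^0(T)\otimes\cO$ is a $2\times2$ matrix $M$ of linear forms, the \emph{syzygy matrix} of $T$. Evaluation of sections gives a map $\coker M\to T$.
\end{defi}

By \eqref{eq:EM}, the sheaf $E_M$ is admissible with syzygy matrix $M$. In a flat family of admissible sheaves over $S$, the spaces $H^0(T)$ and $\ker\mu_T$ form vector bundles compatible with base change, since the higher cohomology vanishes and $\mu_T$ is surjective. So the syzygy matrix is, locally on $S$, a morphism to $V^*\otimes\gl_2$. It is unique up to a morphism to $\GL_2\times\GL_2$.

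\subsection{The double cover}

Let $\bX=\PP(V^*\otimes\gl_2)$ and $G=\PGL_2\times\PGL_2$.

\begin{prop}\label{prop:R}
\begin{enumerate}
\item The map $M\mapsto E_M$ is a good quotient $\bW\to\bR$, and it identifies $\bR$ with $\bX\git G$.
\item The map $\det:\bR\to\PP^9$ is a flat double cover, \'etale over the smooth quadrics.
\end{enumerate}
\end{prop}

\begin{proof}
The coefficients of $\det M$ are invariants, and a matrix with a zero row or column is unstable. So $\bX^{ss}=\bW/\CC^*$ by Lemma \ref{lem:zero}. By Lemma \ref{lem:LP}, the flat family \eqref{eq:EM} gives a morphism $\bX\git G\to\bR$, and the syzygy matrix gives a morphism $\bR\to\bX\git G$. They are mutually inverse, because $E_M$ has syzygy matrix $M$ and the evaluation map of any flat family in $\bR$ is bijective on fibers. This proves (1).

Identify the quadratic space $(\gl_2,\det)$ with $\CC^4$ and its standard form, so that $G$ becomes $\PSO_4$. A map $M:V\to\gl_2$ is now a $4\times4$ matrix $N$. The group $G$ acts on the left, $\GL(V)$ acts on the right, and the quadratic form $\det M$ has Gram matrix $N^\top N$.

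Consider the open subset of $\bX$ where $(N^\top N)_{11}\neq0$, that is, where the first column of $N$ is nonisotropic. It is the preimage of an affine chart of $\PP^9$, and its $\GL(V)$-translates cover $\bX^{ss}$. By Section \ref{ssec:quotients}, it equals $G\times_{\SO_3}\bS_0$, where $\bS_0$ consists of the matrices with first column $(1,0,0,0)^\top$. We write these as
\[
	N=\diag(1,A)\,u,\qquad u=\begin{bmatrix}1&*\\0&I_3\end{bmatrix},
\]
with $A$ an arbitrary $3\times3$ matrix. Put $\Sigma=A^\top A$ and $\delta=\det A$. Then $N^\top N=u^\top\diag(1,\Sigma)u$, so $(u,\Sigma)$ are coordinates on the chart of $\PP^9$. The part of $\bR$ above this chart is $\bS_0\git\SO_3$, the hypersurface $\delta^2=\det\Sigma$. This proves (2).
\end{proof}

\section{Geometry of $\bM_2$}\label{sec:M2}

We show that cutting a sheaf of $\bR$ by a quadric preserves semistability, and that every sheaf of $\bM_2$ is obtained in this way.

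\begin{lemm}\label{lem:restriction}
Let $M\in\bW$, and let $g$ be a quadratic form coprime to $\det M$. Then $g:E_M(-2)\to E_M$ is injective, and its cokernel $T$ is semistable with Hilbert polynomial $4m+2$. Moreover $H^0(T)=H^0(E_M)$, and $T$ is admissible with syzygy matrix $M$.
\end{lemm}

\begin{proof}
Write $E=E_M$. It is pure and $g$ vanishes on no component of its support, so $g$ is injective. The Hilbert polynomial of $T$ is $(m+1)(m+2)-(m-1)m=4m+2$. By \eqref{eq:EM}, the sheaves $E(-2)$ and $E(-1)$ have no cohomology. Hence $T$ and $T(1)$ have the same cohomology as $E$ and $E(1)$, which gives the last assertion. Also $H^0(E(k))=H^1(E(k-2))=0$ for $k<0$. So $H^0(T(k))=0$ for $k<0$, and $T$ is pure.

Let $T'$ be a pure quotient of $T$ with Hilbert polynomial $dm+\chi$, where $1\le d\le4$. Like $T$, it is globally generated and has $H^1=0$. Thus $\chi=h^0(T')\ge1$. If $\chi\ge2$, then $\chi/d\ge1/2$. If $\chi=1$, then after a row operation the second generator of $E$ maps to zero in $T'$. Then $T'$ is generated by one section, which is annihilated by the entries of the first row of $M$. This row is nonzero, so $T'$ is the structure sheaf of a plane curve of degree $d$. From $1=\chi=d(3-d)/2$ we get $d\le2$, and again $\chi/d\ge1/2$.
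\end{proof}

\begin{prop}\label{prop:extension}
Let $F$ be a semistable sheaf in $\bM_2$ with Fitting support $C$. Then $F$ is admissible, its syzygy matrix $M$ satisfies $0\neq\det M\in\Lambda_C$, and evaluation induces an isomorphism $E_M|_C\to F$.
\end{prop}

\begin{proof}
By semistability, every nonzero quotient of $F$ has $\chi>0$, and therefore has a nonzero section. The sheaf $\cO_C(-1)$ has none. Serre duality on $C$ now gives $H^1(F(1))^*=\Hom(F,\cO_C(-1))=0$, so $h^0(F(1))=6$.

Since $\chi(F)=2$, there are independent sections $s_1,s_2$ of $F$. The relations $l_1s_1+l_2s_2=0$ with $l_1,l_2\in V^*$ form a space of dimension at least $8-6=2$. Let $M$ be a matrix whose columns are two independent relations.

Suppose that $\det M=0$. The columns are independent, so by Lemma \ref{lem:zero} we may assume that the second row is zero. Then $s_1$ is annihilated by two independent linear forms. As $F$ is pure, $s_1$ generates the structure sheaf of a line. This has slope $1>1/2$, a contradiction. Hence $M\in\bW$.

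Choose $g\in\Lambda_C$ coprime to $\det M$. We can take $g=f_0$ unless $\det M\in\CC f_0$, and in that case any $g\in\Lambda_C\setminus\CC f_0$ will do. The sections $s_1,s_2$ define a map
\[
	e:T=E_M/gE_M(-2)\longrightarrow F.
\]
By Lemma \ref{lem:restriction}, $e$ is injective on global sections, and $T$ is semistable of slope $1/2$. The image of $e$ is a quotient of $T$ and a subsheaf of $F$, so it has slope $1/2$. If $\ker e$ were nonzero, it would also have slope $1/2$, hence $\chi>0$ and a nonzero section. Therefore $e$ is injective. The Hilbert polynomials agree, so $e$ is an isomorphism.

By Lemma \ref{lem:restriction} again, $F$ is admissible with syzygy matrix $M$. The columns of $M$ are relations between two generators of $F$, so $\det M|_Q$ lies in the Fitting ideal. That is, $\det M\in\Lambda_C$. Thus $\det M$ and $g$ form a basis of $\Lambda_C$, and $T=E_M|_C$.
\end{proof}

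\section{Birational map between $\bM_2$ and $\bR$ via pencils of quadrics}\label{sec:M2andR}

\subsection{The blow up as an incidence variety}

The blow up of $\PP^9$ at $[f_0]$ is the graph of the projection from that point:
\[
	\bB=\{([f],C)\in\PP^9\times\PP^8\mid f\in\Lambda_C\}.
\]
Put
\[
	\widetilde{\bR}=\bR\times_{\PP^9}\bB,\qquad
	\widetilde{\bW}=\bW\times_{\PP^9}\bB=\{(M,C)\mid\det M\in\Lambda_C\}.
\]
By Proposition \ref{prop:R}, the fiber of $\bR\to\PP^9$ over $[f_0]$ consists of two reduced points, and $\bR$ is smooth at both. They are the stable sheaves $\cO_Q(1,0)$ and $\cO_Q(0,1)$, the cokernels of $\left[\begin{smallmatrix}x&z\\w&y\end{smallmatrix}\right]$ and its transpose. Blowing up commutes with flat base change, so $\widetilde{\bR}$ is the blow up of $\bR$ at these two points. In particular it is integral. By base change, $\widetilde{\bW}\to\widetilde{\bR}$ is a categorical quotient by $\GL_2\times\GL_2$.

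\subsection{The isomorphism with $\bM_2$}

We recall the transforms of \cite[Definition 5.5]{CM16}.

\begin{defi}\label{def:FM}
Let $\Delta_1\subset(\PP^3)^*\times Q$ and $\Delta_2\subset\PP^3\times(\PP^3)^*$ be the point--plane incidence divisors, with projections
\[
	Q\xleftarrow{\ p\ }\Delta_1\xrightarrow{\ q\ }(\PP^3)^*\xleftarrow{\ r\ }\Delta_2\xrightarrow{\ s\ }\PP^3.
\]
Set $\Psi_1(F)=Rq_*p^*(F(1))$ and $\Psi_2(T)=Rs_*r^*(T(-3))[2]$.
\end{defi}

For $F\in\bM_2$ we will see that $\Psi_1(F)$ and $\Psi_2\Psi_1(F)$ are sheaves. So they are computed by $q_*$ and $R^2s_*$, as in \cite{CM16}.

\begin{theo}\label{thm:main1}
Restriction $(E,C)\mapsto E|_C$ is an isomorphism $\widetilde{\bR}\to\bM_2$. The resulting morphism $\Psi:\bM_2\to\bR$ sends $F$ to $\Psi_2\Psi_1(F)$. In particular, $\Psi$ is the blow up of the smooth points $[\cO_Q(1,0)]$ and $[\cO_Q(0,1)]$, with exceptional divisors $\{\cO_C(1,0)\}_{C\in\PP^8}$ and $\{\cO_C(0,1)\}_{C\in\PP^8}$.
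\end{theo}

\begin{proof}
\textsf{Step 1.} Restriction defines a morphism $\Theta:\widetilde{\bR}\to\bM_2$.

\medskip

The sheaves $E_M|_C$ form an equivariant family on $Q\times\widetilde{\bW}$. Locally on $\widetilde{\bW}$, complete the nowhere vanishing section $\det M$ of the rank two bundle $\Lambda_C$ to a frame $(\det M,g)$. There the family is the cokernel of $g:E_M(-2)\to E_M$. By Lemma \ref{lem:restriction}, this map is injective on fibers, so the family is flat, and its members are semistable with Hilbert polynomial $4m+2$. The classifying morphism descends to $\widetilde{\bR}$.

On the dense open subset where $\det M\notin\CC f_0$, we can take $g=f_0$. This gives a resolution
\begin{equation}\label{eq:generic}
	0\to2\cO_Q(-1,-1)\xrightarrow{M}2\cO_Q\to E_M|_C\to0.
\end{equation}
So the first Chern class is $(2,2)$ there, and hence everywhere.

\medskip

\textsf{Step 2.} The syzygy matrix and the support define a morphism $\widetilde{\Psi}:\bM_2\to\widetilde{\bR}$.

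\medskip

Let $\cF$ be a flat family over $S$ of sheaves in $\bM_2$, with Fitting support $\cC$. By Proposition \ref{prop:extension}, locally on $S$ it is generated by two sections and has a syzygy matrix $M:S\to\bW$. The columns of $M$ are relations between these sections, so $\det M$ vanishes on the scheme $\cC$. Thus $\det M|_Q$ is an equation of $\cC$ times a regular function on $Q\times S$, and such a function comes from $S$. This says that $(M,\cC)$ is a morphism to $\widetilde{\bW}$. Its composite with $\widetilde{\bW}\to\widetilde{\bR}$ does not depend on the bases chosen. The local morphisms therefore glue to a morphism $S\to\widetilde{\bR}$, compatibly with base change.

\medskip

\textsf{Step 3.} The two morphisms are mutually inverse.

\medskip

For a family $\cF$ as in Step 2, the evaluation map $E_M|_{\cC}\to\cF$ is bijective on fibers by Proposition \ref{prop:extension}. So it is an isomorphism, and $\Theta\circ\widetilde{\Psi}=\mathrm{id}$. In the other direction, the sheaf in \eqref{eq:generic} has Fitting support $C$, and it has syzygy matrix $M$ by Lemma \ref{lem:restriction}. So $\widetilde{\Psi}\circ\Theta$ is the identity on a dense open subset of the variety $\widetilde{\bR}$, and hence everywhere.

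\medskip

\textsf{Step 4.} If $F\in\bM_2$ has syzygy matrix $M$, then $\Psi_2\Psi_1(F)\cong E_M$.

\medskip

The divisor $\Delta_1$ is flat over $Q$ and is cut out by the identity element of $V\otimes V^*$. So $p^*F(1)$ is resolved by $\cO(-1)\boxtimes F\to\cO\boxtimes F(1)$. As $F$ is admissible, $\Psi_1(F)$ is the cone of the multiplication map
\begin{equation}\label{eq:Psi1}
	H^0(F)\otimes\cO_{(\PP^3)^*}(-1)\longrightarrow H^0(F(1))\otimes\cO_{(\PP^3)^*}.
\end{equation}
A general linear form is not a zero divisor on $F$, so this map is injective and $\Psi_1(F)$ is a sheaf.

Let $\Omega=\Omega^1_{\PP^3}$. The map $s$ is the $\PP^2$-bundle of lines in $\Omega(1)\subset V^*\otimes\cO$, and $\det(\Omega(1))=\cO(-1)$. Relative Serre duality gives $\Psi_2(\cO)=\cO(-1)$ and $\Psi_2(\cO(-1))=\Omega$. It also shows that $\Psi_2$ takes multiplication by $v\in V$ to contraction with $v$ on $\Omega\subset V^*\otimes\cO(-1)$. Applying $\Psi_2$ to \eqref{eq:Psi1}, we find that $\Psi_2\Psi_1(F)$ is the cone of the composite
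\[
	H^0(F)\otimes\Omega\longrightarrow H^0(F)\otimes V^*\otimes\cO(-1)\xrightarrow{\ \mu_F\ }H^0(F(1))\otimes\cO(-1).
\]
By the Euler sequence, the first arrow is injective with cokernel $H^0(F)\otimes\cO$. The second is surjective with kernel $\ker\mu_F\otimes\cO(-1)$. So the composite has the same kernel and cokernel as
\[
	M:\ker\mu_F\otimes\cO(-1)\longrightarrow H^0(F)\otimes\cO.
\]
These are $0$ and $E_M$.
\end{proof}

\begin{rema}\label{rem:types}
Proposition \ref{prop:extension} recovers the three resolution types of \cite[Proposition 3.8]{CM16}. If $\det M\notin\CC f_0$, then $F$ has the resolution \eqref{eq:generic}. Otherwise $F$ is $\cO_C(1,0)$ or $\cO_C(0,1)$.
\end{rema}

\section{Birational map between $\bR$ and $\bK$ via orthogonalization}\label{sec:RandK}

As in the proof of Proposition \ref{prop:R}, we view $\bX$ as the projective space of $4\times4$ matrices $N$, with $G=\PSO_4$ acting on the left. The right action of $\GL(V)$ commutes with $G$, so it lifts to every stage $\bX^j$ of Kirwan's procedure. The invertible matrices form an open set $\bX^\circ$ of stable points, which the procedure leaves unchanged.

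\subsection{Charts on the partial desingularization}

For $j=0,1,2$, let $U_j$ be the group of upper unitriangular $4\times4$ matrices whose last $3-j$ rows are those of the identity. We define affine spaces $\bS_j$, with maps to $\bX^0$, as follows:
\[
\begin{array}{ll}
	\bS_0=\{(u,A)\}, & N=\diag(1,A)\,u,\\[2pt]
	\bS_1=\{(u,a,A)\}, & N=\diag(1,a,aA)\,u,\\[2pt]
	\bS_2=\{(u,a,b,c)\},\qquad & N=\diag(1,a,ab,abc)\,u.
\end{array}
\]
On $\bS_j$ we take $u\in U_j$, scalars $a$ and $b$, and a square matrix $A$ of size $3-j$, written $A=(c)$ when $j=2$.

Let $G_j\subset G$ be the stabilizer of the first $j+1$ coordinate lines. It consists of the matrices $\diag(1,\pm1,\dots,\pm1,h)$ of determinant one, with $j$ signs and $h\in\mathrm{O}_{3-j}$. Its action lifts to $\bS_j$, where it fixes $u$, changes $a$ and $b$ by signs, and sends $A$ to $\pm hA$. The identity component $\SO_{3-j}$ acts only on $A$, by left multiplication.

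An open subset of $\bX^j$ is called \emph{saturated} if it contains the orbit closure of each of its points. Equivalently, it is the preimage of an open subset of $\bX^j\git G$.

\begin{prop}\label{prop:charts}
Kirwan's procedure stops at $\bX^2$. For $j=0,1,2$, the map above lifts to an identification of $G\times_{G_j}\bS_j$ with a saturated open subset of $\bX^j$, whose $\GL(V)$-translates cover $\bX^j$. For $j=0,1$, the center $\bY^j$ is given in this chart by $A=0$.
\end{prop}

\begin{proof}
The chart for $j=0$ was found in the proof of Proposition \ref{prop:R}. Suppose that we have the chart for some $j\le1$, and put $k=3-j$.

The connected group $\SO_k$ fixes no nonzero vector. So the stabilizer of a point of $\bS_j$ has dimension $\dim\SO_k>0$ if $A=0$, and smaller dimension otherwise. Since the translates of the chart cover $\bX^j$, the center $\bY^j$ is given by $A=0$.

The set \eqref{eq:saturation} is given by $A^\top A=0$. Indeed, $A^\top A$ is invariant. When it vanishes, the columns of $A$ span an isotropic subspace, which a one-parameter subgroup of $\SO_k$ contracts to zero. Hence the part of $\bX^{j+1}$ above the chart is $G\times_{G_j}\bS'$, where a point of $\bS'$ is a point of $\bS_j$ together with a matrix $\bar A$, up to scale, such that
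\[
	A\in\CC\bar A,\qquad\bar A^\top\bar A\neq0.
\]

Let $\bS''\subset\bS'$ be the open set where $(\bar A^\top\bar A)_{11}\neq0$. As $[\bar A^\top\bar A]$ is an invariant morphism, $G\times_{G_j}\bS''$ is saturated. The subgroup $\diag(I,\GL_k)\subset\GL(V)$ normalizes $U_j$. So it acts on $\bS'$, multiplying $\bar A$ on the right, and the translates of $\bS''$ cover $\bS'$.

On $\bS''$ the first column of $\bar A$ spans a nonisotropic line. The group $G_j$ permutes these lines transitively, and the stabilizer of the first coordinate line is $G_{j+1}$. The fiber of $\bS''$ over that line is parametrized by
\begin{equation}\label{eq:GS}
	\bar A=\diag(1,A')\,u',\qquad u'=\begin{bmatrix}1&*\\0&I_{k-1}\end{bmatrix},\qquad A=t\bar A,
\end{equation}
where $t\in\CC$ and $A'$ is any square matrix of size $k-1$. Take $t$ as the new scalar coordinate ($a$ or $b$), $A'$ as the new matrix, and $\diag(I,u')u$ as the new element of $U_{j+1}$. This identifies the fiber with $\bS_{j+1}$. Therefore $G\times_{G_j}\bS''=G\times_{G_{j+1}}\bS_{j+1}$, which completes the induction. Finally, $G_2$ is finite, so the procedure stops at $\bX^2$.
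\end{proof}

\begin{coro}\label{cor:centers}
The map $\bX^1\git G\to\bR$ is the blow up along $\Sing(\Sing\bR)$. The map $\bX^2\git G\to\bX^1\git G$ is the blow up along the strict transform of $\Sing\bR$.
\end{coro}

\begin{proof}
Put $\Sigma=A^\top A$. The nonidentity component of $G_1$ changes the signs of $a$ and $\det A$. The group $G_2$ acts by $(a,b,c)\mapsto(\epsilon a,\epsilon'b,\epsilon c)$ with independent signs $\epsilon,\epsilon'$. By Section \ref{ssec:quotients}, the charts $\bS_j\git G_j$ of $\bX^j\git G$ have the following coordinates and equations:
\[
\begin{array}{lll}
	j=0: & u,\ \Sigma,\ \delta=\det A, & \delta^2=\det\Sigma,\\[2pt]
	j=1: & u,\ a^2,\ \Sigma,\ \delta=a\det A,\qquad & \delta^2=a^2\det\Sigma,\\[2pt]
	j=2: & u,\ a^2,\ b^2,\ \Sigma=c^2,\ \delta=ac,\qquad & \delta^2=a^2c^2.
\end{array}
\]
For $j\le1$, the image $\bZ^j$ of $\bY^j$ is the affine space $\Sigma=\delta=0$. Marking the coordinates of the next chart by primes, we obtain from \eqref{eq:GS}
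\[
	\Sigma=t^2\,u'^\top\diag(1,\Sigma')\,u',\qquad\delta=t^2\delta'.
\]
So the next coordinate ring is obtained by adjoining $\delta/\Sigma_{11}$ and the entries of $\Sigma/\Sigma_{11}$. This is a standard affine chart of the blow up along $\bZ^j$. As the translates of the next chart cover $\bX^{j+1}\git G$, that variety maps to the blow up by a local isomorphism. The map is also proper and birational, so it is an isomorphism.

The hypersurface $\delta^2=\det\Sigma$ is singular exactly where $\rank\Sigma\le1$. Thus $\Sing\bR$ is the locus over the quadrics of rank at most two. In the first chart it is the product of $U_0$ with the cone over the Veronese surface, so its singular locus is $\bZ^0$. In the second chart, the quadric has rank $2+\rank\Sigma$ when $a\neq0$. Hence the strict transform of $\Sing\bR$ is $\bZ^1$.
\end{proof}

\subsection{The family of conics}

\begin{theo}\label{thm:main2}
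The partial desingularization $\bX^2\git G$ of $\bR$ is isomorphic to $\bK$.
\end{theo}

\begin{proof}
We represent a line in $\PP^3$ by the wedge product of its two equations, so that $Gr(2,4)\subset\PP(\wedge^2V^*)$.

\medskip

\textsf{Step 1.} Taking a ruling gives a birational morphism $\bX^\circ/G\to\bK$.

\medskip

Let $m_1,\dots,m_4\in V^*$ be the rows of $N\in\bX^\circ$, and put $m_{ij}=m_i\wedge m_j$. One ruling of the quadric $\sum m_i^2=0$ is the conic
\begin{equation}\label{eq:ruling}
\begin{gathered}
	\alpha(m_{12}+m_{34})+\beta(m_{13}+m_{42})+\gamma(m_{14}+m_{23}),\\
	\alpha^2+\beta^2+\gamma^2=0.
\end{gathered}
\end{equation}
Indeed, this is the conic of decomposable self-dual bivectors. The group $\SO_4$ acts transitively on it, and the point $(0:1:\sqrt{-1})$ is the line $m_1+\sqrt{-1}\,m_2=m_3+\sqrt{-1}\,m_4=0$ of the quadric.

We obtain a morphism $\Phi:\bX^\circ\to\bK$, which is $G$-invariant and $\GL(V)$-equivariant. Two points with the same image define the same quadric and the same ruling. So they differ by an element of $\mathrm{PO}_4$ preserving the rulings, that is, by an element of $G$. Thus $\bX^\circ/G\to\bK$ is injective. Both varieties are irreducible of dimension $9$, so this map is birational.

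\medskip

\textsf{Step 2.} The morphism $\Phi$ extends to $\bX^2$.

\medskip

On $\bS_2$, let $\ell_1,\dots,\ell_4$ be the rows of $u$, and put $\ell_{ij}=\ell_i\wedge\ell_j$. The $\ell_i$ form a basis of $V^*$, and
\[
	(m_1,m_2,m_3,m_4)=(\ell_1,\ a\ell_2,\ ab\ell_3,\ abc\ell_4).
\]
Substitute this in \eqref{eq:ruling}, replace $\alpha$ by $b\alpha$, and divide the bivector by $ab$. The result is
\begin{equation}\label{eq:family}
\begin{gathered}
	\alpha(\ell_{12}+ab^2c\,\ell_{34})+\beta(\ell_{13}+ac\,\ell_{42})+\gamma(c\,\ell_{14}+a\,\ell_{23}),\\
	b^2\alpha^2+\beta^2+\gamma^2=0.
\end{gathered}
\end{equation}
The second line defines a flat family of plane conics over all of $\bS_2$. Its members are smooth if $b\neq0$, and are pairs of distinct lines if $b=0$. On each of them $(\alpha,\beta)\neq(0,0)$, so the bivector does not vanish. It is decomposable, since the Pl\"ucker quadric takes the value $ac(b^2\alpha^2+\beta^2+\gamma^2)=0$ on it. As it is linear in $\alpha,\beta,\gamma$, it defines a map of degree two to $Gr(2,4)$ which contracts no component.

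Thus \eqref{eq:family} is a family of stable maps. It gives a morphism $\phi:\bS_2\to\bK$ that agrees with $\Phi$ where $abc\neq0$. By density $\phi$ is $G_2$-invariant, so it extends $\Phi$ to $G\times_{G_2}\bS_2$. By equivariance and Proposition \ref{prop:charts}, $\Phi$ extends to $\bX^2$. It then descends to a birational morphism $\overline{\Phi}:\bX^2\git G\to\bK$.

\medskip

\textsf{Step 3.} The morphism $\overline{\Phi}$ is an isomorphism.

\medskip

Let $o=(I,0,0,0)\in\bS_2$. The stable map $\phi(o)$ has a singular domain, and its image is a line. Suppose that $\phi(u,a,b,c)=\phi(o)$. The domain is singular, so $b=0$. We also have $a=c=0$, since otherwise the three bivectors in \eqref{eq:family} are independent and the image spans a plane. The map is then $\ell_1\wedge(\alpha\ell_2+\beta\ell_3)$. Its image determines $\langle\ell_1\rangle$ and $\langle\ell_1,\ell_2,\ell_3\rangle$, and the image of the node $(1:0:0)$ determines $\langle\ell_1,\ell_2\rangle$. This flag determines the unitriangular matrix $u$. Hence $\phi^{-1}(\phi(o))=\{o\}$.

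The subgroup $\{\diag(1,t,t^2,t^3)\}\subset\GL(V)$ acts on $\bS_2$ by
\[
	u_{ij}\mapsto t^{j-i}u_{ij},\qquad(a,b,c)\mapsto(ta,tb,tc).
\]
The map $\phi$ is equivariant, and every point of $\bS_2$ tends to $o$ as $t\to0$. The set of points that are isolated in their fibers of $\phi$ is open and invariant, and it contains $o$. So it is all of $\bS_2$.

The translates of $\bS_2/G_2$ cover $\bX^2\git G$, so the projective morphism $\overline{\Phi}$ is finite. A finite birational morphism onto the normal variety $\bK$ is an isomorphism.
\end{proof}

\end{document}
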